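\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\D{{\mathbb D}}
\def\F{{\mathcal F}}
\def\dbar{\overline{\partial}}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}

\begin{document}
\title[Harmonic mappings with bounded Schwarzian norm]
{The order of the family of harmonic mappings with bounded Schwarzian norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C55, 31A05}
\keywords{Harmonic mapping, Schwarzian derivative, affine and linear invariant family, order}

\begin{abstract}
Chuaqui, Hern\'andez, and Mart\'{\i}n stated a formula for the order of the family of harmonic mappings with Schwarzian norm at most $\lambda$. We give a short, self-contained proof of it for $\lambda=0$ and for $\lambda\geq 3/2$. This is its full range of validity: we show that the formula is false for every $0<\lambda<3/2$, where it is a strict upper bound.
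\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a short proof of the formula of Chuaqui, Hern\'andez, and Mart\'{\i}n \cite[Thm.~1]{CHM} for the order of the family of harmonic mappings whose Schwarzian norm does not exceed $\lambda$. The formula is asserted there for all $\lambda\geq0$, but it cannot be proved in that generality, because it fails when $0<\lambda<3/2$. We prove it for all other values of $\lambda$ and disprove it for each of these.

The model for the problem is due to Pommerenke \cite{POM}. Let $\mathcal H_\lambda$ consist of the locally univalent analytic functions $h(z)=z+a_2z^2+\cdots$ in the unit disk $\D$ whose Schwarzian derivative satisfies $(1-|z|^2)^2|Sh(z)|\leq\lambda$.

\begin{other}\label{thm-Pom}
The supremum of $|a_2|$ over $\mathcal H_\lambda$ equals $\sqrt{1+\lambda/2}$.
\end{other}

A sense-preserving harmonic mapping of $\D$ can be written as $f=h+\overline g$, with $h$ and $g$ analytic and with Jacobian $J_f=|h'|^2-|g'|^2>0$. Its \emph{dilatation} $\omega=g'/h'$ maps $\D$ into itself, and the \emph{hyperbolic derivative}
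\[
\omega^*(z)=\frac{(1-|z|^2)\,\omega'(z)}{1-|\omega(z)|^2}
\]
satisfies $\|\omega^*\|=\sup_\D|\omega^*|\leq1$ by the Schwarz--Pick lemma. Following Hern\'andez and Mart\'{\i}n \cite{HM}, and writing $\partial=\partial/\partial z$, we set
\[
P_f=\partial\log J_f\,,\qquad S_f=\partial P_f-\tfrac12P_f^2\,,\qquad
\|S_f\|=\sup_{z\in\D}\,(1-|z|^2)^2|S_f(z)|\,.
\]

Let $\F_\lambda$ be the family of such mappings with $h(0)=g(0)=0$, $h'(0)=1$, and $\|S_f\|\leq\lambda$. It is affine and linear invariant in the sense of Sheil-Small \cite{SS}. We write $a_2=h''(0)/2$ and $b_2=g''(0)/2$. For $\F\subset\F_\lambda$ we put $\F^0=\{f\in\F\colon g'(0)=0\}$ and
\[
\alpha(\F)=\sup_{f\in\F}|a_2|\,,\qquad \alpha_0(\F)=\sup_{f\in\F^0}|a_2|\,.
\]
The number $\alpha(\F)$ is the \emph{order} of $\F$. Finally, let
\[
R_\lambda=\sup_{f\in\F_\lambda}\|\omega^*\|\qquad\text{and}\qquad
M(\lambda,R)=\sqrt{1+\frac\lambda2+\frac{R^2}2}\,.
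\]
In this notation, \cite[Thm.~1]{CHM} amounts to \eqref{eq-R} and \eqref{eq-main} below, for every $\lambda\geq0$. Our main result is the following.

\begin{thm}\label{thm-main}
For every $\lambda\geq0$,
\begin{equation}\label{eq-R}
R_\lambda=\sup_{f\in\F_\lambda^0}|g''(0)|=\sup_{f\in\F_\lambda^0}|\omega'(0)|\,.
\end{equation}
If $\lambda=0$ or $\lambda\geq3/2$, then
\begin{equation}\label{eq-main}
\alpha(\F_\lambda)=M(\lambda,R_\lambda)+\frac{R_\lambda}2\qquad\text{and}\qquad
\alpha_0(\F_\lambda)=M(\lambda,R_\lambda)\,,
\end{equation}
where $R_0=0$ and $R_\lambda=1$ for $\lambda\geq3/2$. If $0<\lambda<3/2$, then both equalities in \eqref{eq-main} must be replaced by the strict inequality $<$.
\end{thm}

In particular, the case $\lambda=19/2$, which is related in \cite{CHM} to the harmonic Koebe function, is unaffected.

The argument becomes simpler when the bound on the dilatation is treated as an independent parameter. For $0\leq R\leq1$, let
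\[
\F_{\lambda,R}=\{f\in\F_\lambda\colon\|\omega^*\|\leq R\}\,.
\]
Thus $\F_\lambda=\F_{\lambda,R_\lambda}$, and Theorem~\ref{thm-Pom} is the case $R=0$ of the next result.

\begin{thm}\label{thm-two}
Let $\lambda\geq0$, $0\leq R\leq1$, and $M=M(\lambda,R)$. If
\begin{equation}\label{eq-cond}
2\lambda^2+\lambda R^4\geq4R^4+2R^6\,,
\end{equation}
then $\alpha(\F_{\lambda,R})=M+R/2$ and $\alpha_0(\F_{\lambda,R})=M$. Otherwise, $\alpha(\F_{\lambda,R})<M+R/2$ and $\alpha_0(\F_{\lambda,R})<M$.
\end{thm}

The only earlier argument for \eqref{eq-main} that we know of is the one in \cite{CHM}, and we owe two main ingredients to it. One is the Marty relation at a maximum of $|a_2|$, which in the analytic case goes back to \cite{POM}. The other is the extremal mapping $f_0$, together with the expression for its Schwarzian derivative. We apply the Marty relation to the dilations $f(rz)$, a standard device, so the upper bound needs no compactness. We compute $S_{f_0}$ from the Jacobian, and we replace the case analysis of its norm by a comparison of the coefficients of two quadratic polynomials. The proof of the equalities \eqref{eq-main} does not use Sections~\ref{ssec-strict} and~\ref{ssec-unique}, which serve only for the strict inequalities. Numbered statements of \cite{CHM} refer to its arXiv version.

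\section{Schwarzian derivative}\label{sec-schw}

Let $f$ be a sense-preserving harmonic mapping of $\D$. Since $J_f=|h'|^2(1-|\omega|^2)$,
\begin{equation}\label{eq-P}
P_f=\frac{h''}{h'}-\frac{\overline\omega\,\omega'}{1-|\omega|^2}\,,\qquad
\dbar P_f=-\frac{|\omega'|^2}{(1-|\omega|^2)^2}\,.
\end{equation}

If $\phi$ is a locally univalent analytic self-map of $\D$, then $J_{f\circ\phi}=(J_f\circ\phi)|\phi'|^2$, whence $S_{f\circ\phi}=(S_f\circ\phi)(\phi')^2+S\phi$. The dilatation of $f\circ\phi$ is $\omega\circ\phi$. Following $f$ by a sense-preserving affine map multiplies $J_f$ by a constant and composes $\omega$ with an automorphism of $\D$, so it changes neither $S_f$ nor $|\omega^*|$. Consequently $\|S_f\|$ and $\|\omega^*\|$ are invariant under automorphisms of $\D$ and under such affine maps, and they do not increase when $f(z)$ is replaced by $f(rz)$, $0<r<1$.

We will work with
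\[
A=A_f=\tfrac12(1-|z|^2)P_f-\overline z\qquad\text{and}\qquad s=s_f=(1-|z|^2)^2S_f\,.
\]
The operator $A_f$ is Pommerenke's \cite{POM} when $f$ is analytic; its harmonic version is studied by Arbel\'aez, Hern\'andez, and Sierra \cite{AHS}. Note that $A_f(0)=a_2$ for $f\in\F_\lambda^0$. We differentiate $A$ and substitute $\partial P_f=S_f+\frac12P_f^2$, the value of $\dbar P_f$ from \eqref{eq-P}, and $\frac12(1-|z|^2)P_f=A+\overline z$. This gives
\begin{equation}\label{eq-dA}
\begin{aligned}
(1-|z|^2)\,\partial A&=A^2+\overline zA+\tfrac12s\,,\\
(1-|z|^2)\,\dbar A&=-zA-1-\tfrac12|\omega^*|^2\,.
\end{aligned}
\end{equation}

\section{Admissible Dilatations}

The next lemma contains all that we need to know about $R_\lambda$. Part (i) is in \cite[Lemma~1]{CHM}, and (ii) follows from \cite[Cor.~2]{HM}; we include short proofs. The example used for (iii) is also taken from \cite{CHM}, where its norm is bounded by $3r^2/2$. The better bound $3r^4/2$ is what reveals the failure of \eqref{eq-main}.

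\begin{lem}\label{lem-R}
The following statements hold.
\begin{itemize}
\item[(i)] The equalities \eqref{eq-R} are valid for all $\lambda\geq0$.
\item[(ii)] $R_0=0$.
\item[(iii)] $R_\lambda\geq\min\{1,(2\lambda/3)^{1/4}\}$. In particular, $R_\lambda=1$ for $\lambda\geq3/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In $\F_\lambda^0$ we have $g''(0)=\omega'(0)=\omega^*(0)$, so the two suprema in \eqref{eq-R} agree and are at most $R_\lambda$. Conversely, let $f\in\F_\lambda$ and $\zeta\in\D$. Choose an automorphism $\sigma$ of $\D$ with $\sigma(0)=\zeta$, and let $L$ be the inverse of the first order Taylor polynomial of $f\circ\sigma$ at $0$. Then $L\circ f\circ\sigma\in\F_\lambda^0$, and the derivative of its dilatation at $0$ has modulus $|\omega^*(\zeta)|$.

(ii) Put $q=|\omega'|^2/(1-|\omega|^2)^2$. By \eqref{eq-P}, $\dbar S_f=qP_f-\partial q$. If $S_f\equiv0$, then $P_f=\partial\log q$ on the open set where $q>0$. There $-q=\dbar P_f=\dbar\partial\log q=2q$, so this set is empty.

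(iii) For $0\leq r\leq1$, the mapping $f=z+\frac r2\overline z^2$ has $\omega'(0)=r$ and
\[
S_f(z)=-\frac32\,\frac{r^4\,\overline z^2}{(1-r^2|z|^2)^2}\,.
\]
Hence $\|S_f\|\leq3r^4/2$, and $f\in\F_\lambda$ as soon as $r^4\leq2\lambda/3$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{A lemma}
By Lemma~\ref{lem-R} and part (ii) of the following lemma, Theorem~\ref{thm-main} is the case $R=R_\lambda$ of Theorem~\ref{thm-two}.

\begin{lem}\label{lem-cond}
Let $\lambda\geq0$ and $0\leq R\leq1$.
\begin{itemize}
\item[(i)] Condition \eqref{eq-cond} implies $\lambda\geq3R^4/2$, with strict inequality if $0<R<1$.
\item[(ii)] For $R=R_\lambda$, \eqref{eq-cond} holds if and only if $\lambda=0$ or $\lambda\geq3/2$.
\end{itemize}
\end{lem}

\begin{proof}
The left side of \eqref{eq-cond} increases strictly with $\lambda$ and equals $6R^8$ at $\lambda=3R^4/2$. Since $6R^8\leq4R^4+2R^6$, strictly so for $0<R<1$, we get (i).

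Condition \eqref{eq-cond} is trivial for $R=0$, and for $R=1$ it reads $(2\lambda-3)(\lambda+2)\geq0$. By Lemma~\ref{lem-R}, this settles (ii) when $\lambda=0$ or $R_\lambda=1$. In the remaining case $0<\lambda<3/2$ and $R_\lambda<1$. Then $\lambda\leq3R_\lambda^4/2$ by Lemma~\ref{lem-R}(iii), so (i) excludes \eqref{eq-cond}.
\end{proof}

It remains to prove Theorem~\ref{thm-two}. From now on $\lambda$ and $R$ are fixed, and $M=M(\lambda,R)$.

\subsection{Upper bounds}

\begin{lem}\label{lem-upper}
If $f\in\F_{\lambda,R}$, then $|A_f|\leq M$ in $\D$.
\end{lem}

\begin{proof}
For $0<r<1$, the mapping $f_r(z)=f(rz)/r$ belongs to $\F_{\lambda,R}$. In this proof $A$, $s$, and $\omega$ refer to $f_r$. The function
\[
A(z)=\tfrac r2(1-|z|^2)P_f(rz)-\overline z
\]
is continuous on $\overline\D$ and has modulus $1$ on $\partial\D$. So either $|A|\leq1\leq M$, or $|A|^2$ attains a maximum greater than $1$ inside $\D$. At such a point, \eqref{eq-dA} gives the Marty relation
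\[
0=(1-|z|^2)\,\partial|A|^2=A\left(|A|^2-1-\tfrac12|\omega^*|^2\right)+\tfrac12s\overline A\,,
\]
and therefore $|A|^2\leq1+\frac12|\omega^*|^2+\frac12|s|\leq M^2$. Now let $r\to1$.
\end{proof}

The members of $\F_{\lambda,R}$ are exactly the mappings $F+\overline{\varepsilon F}$ with $F\in\F_{\lambda,R}^0$ and $|\varepsilon|<1$: given $f$, take $\varepsilon=g'(0)$ and $F=(f-\overline{\varepsilon f})/(1-|\varepsilon|^2)$. If $F=H+\overline G$, the analytic part of $F+\overline{\varepsilon F}$ is $H+\overline\varepsilon G$. Hence
\begin{equation}\label{eq-order}
\alpha(\F_{\lambda,R})=\sup_{f\in\F_{\lambda,R}^0}\left(|a_2|+|b_2|\right).
\end{equation}
In $\F_{\lambda,R}^0$ we have $a_2=A_f(0)$ and $2b_2=\omega^*(0)$. We conclude that
\begin{equation}\label{eq-upper}
\alpha_0(\F_{\lambda,R})\leq M\qquad\text{and}\qquad
\alpha(\F_{\lambda,R})\leq\alpha_0(\F_{\lambda,R})+\frac R2\,.
\end{equation}

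\subsection{Equalities}
Let $w=\frac12\log\frac{1+z}{1-z}$, and define $f_0=h_0+\overline{g_0}$ by $h_0(0)=g_0(0)=0$ and
\begin{equation}\label{eq-f0}
h_0'=\frac{e^{2Mw}\cosh Rw}{1-z^2}\,,\qquad g_0'=\frac{e^{2Mw}\sinh Rw}{1-z^2}\,.
\end{equation}
Then $h_0'(0)=1$, $g_0'(0)=0$, $a_2=M$, and $b_2=R/2$. In the last section we prove the following.

\begin{prop}\label{prop-f0}
The mapping $f_0$ belongs to $\F_{\lambda,R}^0$ if and only if \eqref{eq-cond} holds.
\end{prop}

Together with \eqref{eq-order} and \eqref{eq-upper}, this proves the equalities in Theorem~\ref{thm-two}.

\subsection{Strict inequalities}\label{ssec-strict}
For the second half of Theorem~\ref{thm-two} we need to know that $f_0$ is the only candidate for equality. This too is proved in the last section.

\begin{prop}\label{prop-unique}
If $f\in\F_{\lambda,R}^0$ has $a_2=M$ and $b_2\geq0$, then $f=f_0$.
\end{prop}

The family $\F_{\lambda,R}^0$ is compact. Indeed, its members satisfy $|\omega(z)|\leq|z|$ and, by \eqref{eq-P} and Lemma~\ref{lem-upper}, $(1-|z|^2)|h''/h'|\leq2M+3$. Montel's theorem thus applies to the pairs $(\log h',\omega)$. Every limit defines a normalized sense-preserving mapping, and the pointwise bounds $|s|\leq\lambda$ and $|\omega^*|\leq R$ pass to the limit.

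Suppose that $\alpha_0(\F_{\lambda,R})=M$. By compactness, some $f\in\F_{\lambda,R}^0$ has $|a_2|=M$. The family is preserved when $h$ and $g$ are replaced by $\overline\mu h(\mu z)$ and $\nu g(\mu z)$ with $|\mu|=|\nu|=1$, so we may assume $a_2=M$ and $b_2\geq0$. Then $f=f_0$ by Proposition~\ref{prop-unique}, and \eqref{eq-cond} holds by Proposition~\ref{prop-f0}. If \eqref{eq-cond} fails, we therefore have $\alpha_0(\F_{\lambda,R})<M$, and \eqref{eq-upper} gives $\alpha(\F_{\lambda,R})<M+R/2$.

\section{The mapping $f_0$}

The mapping \eqref{eq-f0} is the one used in \cite{CHM}. It is introduced there, with $R=R_\lambda$, as the shear of a generalized Koebe function whose dilatation is the lens-map $\omega_0=\tanh Rw$.

\subsection{The Schwarzian norm}

\begin{proof}[Proof of Proposition~\ref{prop-f0}]
Write $w=u+i\gamma/2$. As $z$ ranges over $\D$, $\gamma$ ranges over $(-\pi/2,\pi/2)$, and $(1-|z|^2)/|1-z^2|=\cos\gamma$. Since $|\cosh Rw|^2-|\sinh Rw|^2=\cos R\gamma$, we find
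\begin{equation}\label{eq-J}
J_{f_0}=\frac{e^{4Mu}\cos R\gamma}{|1-z^2|^2}>0\,,\qquad
|\omega_0^*|=\frac{R\cos\gamma}{\cos R\gamma}\leq R\,.
\end{equation}
So we only have to decide when $\|S_{f_0}\|\leq\lambda$.

Put $T=\tan R\gamma$. From $(1-z^2)\,\partial u=1/2$ and $(1-z^2)\,\partial\gamma=-i$ we obtain
\begin{equation}\label{eq-P0}
P_{f_0}=\frac{2M+iRT+2z}{1-z^2}\,,\qquad \partial T=-\frac{iR(1+T^2)}{1-z^2}\,.
\end{equation}
Using $2M^2=2+\lambda+R^2$, we get
\[
(1-z^2)^2S_{f_0}=2+R^2(1+T^2)-\tfrac12(2M+iRT)^2=-\lambda+\tfrac32R^2T^2-2iMRT\,.
\]
Hence, with $t=\tan\gamma$ and $K=R^2(4M^2-3\lambda)=R^2(4+2R^2-\lambda)$,
\begin{equation}\label{eq-s0}
|s_{f_0}|^2=\frac{\lambda^2+KT^2+\frac94R^4T^4}{1+2t^2+t^4}\,.
\end{equation}

Condition \eqref{eq-cond} says precisely that $KR^2\leq2\lambda^2$. Assume that it holds. Then $\frac94R^8\leq\lambda^2$ by Lemma~\ref{lem-cond}(i). Also $T^2\leq R^2t^2$, since the tangent is convex on $[0,\pi/2)$. Thus
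\[
KT^2\leq2\lambda^2t^2\qquad\text{and}\qquad\tfrac94R^4T^4\leq\lambda^2t^4\,,
\]
the first inequality being trivial if $K\leq0$. By \eqref{eq-s0}, $|s_{f_0}|\leq\lambda$.

Conversely, \eqref{eq-s0} gives $|s_{f_0}|^2=\lambda^2+(KR^2-2\lambda^2)\gamma^2+O(\gamma^4)$ as $\gamma\to0$. So $\|S_{f_0}\|>\lambda$ if \eqref{eq-cond} fails.
\end{proof}

\subsection{Uniqueness of the extremal}\label{ssec-unique}
Ferrada-Salas and Mart\'{\i}n \cite{FM} showed that, for an affine and linear invariant family $\F$, a mapping that maximizes the real parts of all the Taylor coefficients of $h$ and $g$ over $\F^0$ is a shear of the kind above. Proposition~\ref{prop-unique} reaches this conclusion in our setting from the coefficient $a_2$ alone.

\begin{proof}[Proof of Proposition~\ref{prop-unique}]
We restrict $A=A_f$ to the radius $x=\tanh\tau$, $\tau\geq0$, along which $d/d\tau=(1-x^2)(\partial+\dbar)$. Adding the two equations in \eqref{eq-dA}, we obtain
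\[
\frac{dA}{d\tau}=A^2-Q\,,\qquad\text{where}\quad Q=1+\tfrac12|\omega^*|^2-\tfrac12s\,,\quad|Q|\leq M^2\,.
\]
Let $p=\operatorname{Re}A$. Since $|A|\leq M$ by Lemma~\ref{lem-upper},
\[
\frac{dp}{d\tau}=2p^2-|A|^2-\operatorname{Re}Q\geq-2(M^2-p^2)\geq-4M(M-p)\,.
\]
Therefore $e^{-4M\tau}(M-p)$ is non-increasing. It is also non-negative, and it vanishes at $\tau=0$, so $p\equiv M$. It follows that $A=M$ and $Q=M^2$ on $[0,1)$. As $|s|\leq\lambda$ and $|\omega^*|\leq R$, the last equality forces $|\omega^*|=R$ on $[0,1)$.

We claim that $\omega=\omega_0$. If $R=0$, both functions vanish identically. If $R>0$, each $x\in[0,1)$ is a maximum point of $|\omega^*|$ in $\D$, so that $\partial\log|\omega^*|^2=0$ at $x$. This means that $\omega$ solves on $[0,1)$ the initial value problem
\[
\omega''=\left(\frac{2x}{1-x^2}-\frac{2\,\overline\omega\,\omega'}{1-|\omega|^2}\right)\omega'\,,\qquad
\omega(0)=0\,,\quad\omega'(0)=R\,,
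\]
where the last condition comes from $\omega'(0)=2b_2\geq0$. By \eqref{eq-J}, $|\omega_0^*|$ also attains its maximum $R$ at each point of $[0,1)$, so $\omega_0$ solves the same problem. The right side of the equation is smooth for $|\omega|<1$. Hence $\omega=\omega_0$ on $[0,1)$, and then in $\D$.

Finally, \eqref{eq-P0} shows that $A_{f_0}=M=A_f$ on $[0,1)$. By \eqref{eq-P}, $h''/h'=h_0''/h_0'$ there. The identity theorem and the normalization give $h=h_0$ and $g=g_0$.
\end{proof}

This completes the proofs of Theorems~\ref{thm-two} and~\ref{thm-main}.

\subsection{The range $0<\lambda<3/2$}
For these $\lambda$ and $R=R_\lambda$, we have shown that $\|S_{f_0}\|>\lambda$, contrary to \cite[Lemma~3]{CHM}. The error lies in Step~1 of case (iii) in the proof of that lemma. A product of increasing factors is there taken to be increasing, although the sign of one factor has not been checked. In our notation, the value of that factor at the origin is $2(2\lambda^2-KR^2)$, which is negative by Lemma~\ref{lem-cond}(ii).

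We do not determine $\alpha(\F_\lambda)$ in this range. Since $R=\sqrt{2\lambda/3}$ satisfies \eqref{eq-cond} and $\F_{\lambda,R}\subset\F_\lambda$, our two theorems give
\[
\sqrt{1+\frac{5\lambda}6}+\sqrt{\frac\lambda6}\;\leq\;\alpha(\F_\lambda)\;<\;M(\lambda,R_\lambda)+\frac{R_\lambda}2\,,\qquad0<\lambda<\frac32\,.
\]

\end{document}
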